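\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\bA}{\mathbf A}\newcommand{\bW}{\mathbf W}\newcommand{\bI}{\mathbf I}
\newcommand{\bu}{\mathbf u}\newcommand{\bz}{\mathbf z}\newcommand{\by}{\mathbf y}
\newcommand{\cK}{\mathcal K}\newcommand{\cQ}{\mathcal Q}\newcommand{\cY}{\mathcal Y}
\newcommand{\aver}[1]{\langle #1\rangle}
\DeclareMathOperator{\ev}{ev}\DeclareMathOperator{\diag}{diag}

\title{The sharp threshold for the noncommutative AM-GM inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the noncommutative AM-GM inequality for products of $m\ge4$ out of $n$ matrices holds if $n\ge\frac{2}{\pi^2}(m+\frac12)^2+1$. The constant $2/\pi^2$ is optimal. For all sufficiently large $m$ we find the exact range: the inequality holds if and only if De Sa's matrices do not violate it. The proof turns the average of products into a recursion driven by a chain of reflections, and then estimates a discrete energy along this recursion.
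\end{abstract}

\section{Introduction}
Let $\bA_1,\dots,\bA_n$ be real positive semidefinite (PSD) matrices with $\sum_i\bA_i\preceq n\bI$. Write $(n)_m=n(n-1)\cdots(n-m+1)$. Motivated by sampling without replacement in stochastic gradient descent, Recht and R\'e~\cite{RR} conjectured that for $m\le n$
\begin{equation}\label{eq:rr}
-\bI\preceq\bW\preceq\bI,\qquad \bW:=\frac1{(n)_m}\sum_{j_1,\dots,j_m\text{ distinct}}\bA_{j_1}\cdots\bA_{j_m}.
\end{equation}
This is true for $m\le3$~\cite{RR,Zhang,LL}. Lai and Lim~\cite{LL} refuted it at $m=n=5$ by semidefinite programming, and De Sa~\cite{DS} gave explicit counterexamples. It survives for matrices close to the identity~\cite{Peng,Liu}. Without such a restriction, the best result is due to Zhong~\cite{Zhong}, who proved~\eqref{eq:rr} for $n\ge2\lceil m/2\rceil^2$. He placed the optimal coefficient of $m^2$ between $2/\pi^2$ and $1/2$, and conjectured that it is $4/\pi^2$.

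This note shows that the coefficient is $2/\pi^2$, and identifies the threshold exactly for large $m$.

\subsection{Motivation}\label{sec:mot}
We recall De Sa's matrices in the form used in~\cite{Zhong}. Take unit vectors $\bu,\bz_1,\dots,\bz_n\in\mathbb R^n$ with $\bu\perp\bz_i$ and $\aver{\bz_i,\bz_j}=-1/(n-1)$ for $i\ne j$. For $0<\vartheta<\pi/2$, put $\alpha=\frac n{n-1}\cos^2\vartheta$ and $\gamma=\sqrt{n-1-(n-2)\alpha}$. The matrices
\[
\bA_i=\alpha(\bI-\bu\bu^\top-\bz_i\bz_i^\top)+(\bu+\gamma\bz_i)(\bu+\gamma\bz_i)^\top
\]
are PSD and sum to $n\bI$. By the computation recalled in Appendix~\ref{app:eig}, $\aver{\bu,\bW\bu}=-F_m(\vartheta,n)$, where
\begin{equation}\label{eq:F}
F_m(\vartheta,\nu):=\Big(\frac{\nu\cos\vartheta}{\nu-1}\Big)^{m-1}\Big(\frac{\cot\vartheta\,\sin(m-1)\vartheta}{\nu-1}-\cos(m-1)\vartheta\Big).
\end{equation}
Let $m\ge4$ and $\Theta=[\frac{\pi}{2(m-1)},\frac\pi{m-1}]$. For $\vartheta\in\Theta$, this function is positive and strictly decreasing in $\nu>1$. Its maximum over $\Theta$ tends to $\infty$ as $\nu\to1$ and is less than $1$ for large $\nu$. Hence there is a unique real number $N_m$ with
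\[
\max_{\vartheta\in\Theta}F_m(\vartheta,N_m)=1,
\]
and~\eqref{eq:rr} fails for $m\le n<N_m$. Appendix~\ref{app:asy} shows that
\begin{equation}\label{eq:N}
N_m=\frac{2m^2}{\pi^2}+\frac{m}{2\pi^2}+O(1).
\end{equation}
We are led to ask:

\textit{Is this one-parameter family the only obstruction to~\eqref{eq:rr}?}

\subsection{Main results}
We say that~\eqref{eq:rr} holds at $(m,n)$ if it holds for all admissible matrices of all sizes.

\begin{theorem}\label{thm:all}
Let $m\ge4$. The inequality~\eqref{eq:rr} holds if $n\ge2/\sin^2\frac{2\pi}{2m+1}$, and in particular if $n\ge\frac2{\pi^2}(m+\frac12)^2+1$.
\end{theorem}

\begin{theorem}\label{thm:exact}
There is an $m_0$ such that, for all $n\ge m\ge m_0$, the inequality~\eqref{eq:rr} holds at $(m,n)$ if and only if $n\ge N_m$.
\end{theorem}

Theorem~\ref{thm:all} improves the range of~\cite{Zhong} for every $m\ge4$. For example, it replaces $n\ge8$ by $n\ge5$ when $m=4$, and $n\ge18$ by $n\ge7$ when $m=5$. Together with~\eqref{eq:N}, it shows that the optimal coefficient is $2/\pi^2$. Theorem~\ref{thm:exact} answers the question for large $m$. We have not computed $m_0$.

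Harmonic multilinear polynomials~\cite{Gri,FM} were brought to this problem in~\cite{Zhong}, where each harmonic degree is estimated separately. We also use them, but we keep the coupling between adjacent degrees. Section~\ref{sec:red} sets up this recursion. Sections~\ref{sec:all} and~\ref{sec:exact} prove Theorems~\ref{thm:all} and~\ref{thm:exact}, and Section~\ref{sec:con} lists what remains open.

\subsection{AI disclosure}
This note, including its proofs, was written by an AI model. No proof relies on machine computation.

\section{Reduction to a chain of reflections}\label{sec:red}
From now on $m\ge4$, $M:=m-1$ and $n\ge m+1$. The last condition follows from the hypothesis of Theorem~\ref{thm:all}, and from $n\ge N_m$ when $m$ is large. Put $j_0=\lfloor M/2\rfloor$ and $r_j=n/(n-2j)$ for $0\le j\le j_0$. Let $d$ be the size of the matrices.

\subsection{Harmonic recursion}
\begin{lemma}\label{lem:T}
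There are Euclidean spaces $H_0=\mathbb R^d,H_1,\dots,H_{j_0+1}$ and $\cK_0,\dots,\cK_{j_0}$, and maps $P_j:H_j\to\cK_j$ and $Q_j:H_{j+1}\to\cK_j$, such that
\[
P_j^*P_j+Q_{j-1}^*Q_{j-1}\preceq I,\qquad \bW v=(T^mv)_0\quad(v\in H_0).
\]
Here $T=(P+Q)^*R(P-Q)$, with $P=\bigoplus P_j$, $Q=\bigoplus Q_j$ and $R=r_jI$ on $\cK_j$. Spaces and maps with other indices are zero.
\end{lemma}
\begin{proof}
Consider multilinear polynomials $f=\sum_Sf_Sz_S$ in $z_1,\dots,z_n$ with $f_S\in\mathbb R^d$, multiplied by the rule $z_i^2=0$. Let $U=\sum z_i$, $X=\sum z_i\bA_i$, $\partial=\sum\partial_{z_i}$ and $\ev f=f(1,\dots,1)$. Then $\ev(X^mv)=(n)_m\bW v$, and $\ev(Uf)=(n-j)\ev f$ in degree $j$. The operator $\partial$ is the adjoint of $U$ for the coefficient inner product. On degree $j$ in $n'$ variables, $\partial U-U\partial=n'-2j$.

Let $H_j$ be the kernel of $\partial$ in degree $j$, normed by $|f|^2=\sum_S|f_S|^2/(n)_{2j}$. Each $f\in H_j$ is invariant under translation along $\mathbf 1$, so
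\begin{equation}\label{eq:kill}
\ev(z_Sf)=f(\mathbf 1-\mathbf 1_S)=f(-\mathbf 1_S)=0\qquad\text{if }|S|<j.
\end{equation}
Let $H_j^i\subset H_j$ consist of the polynomials free of $z_i$, with inclusion $\iota_i$. For $g\in H_j^i$ and $j\le j_0$, put $\jmath_ig=((n-2j)z_i-U)g$. The commutation relation in the other $n-1$ variables shows that $\jmath_ig\in H_{j+1}$, that $|\jmath_ig|=|g|$, and that $\jmath_ig\perp H^i_{j+1}$. If $f\in H_{j+1}$, then $\partial_{z_i}f\in H_j^i$ and $f-\jmath_i\partial_{z_i}f/(n-2j-1)\in H_{j+1}^i$. Hence $\iota_i\iota_i^*+\jmath_i\jmath_i^*=I$. Moreover,
\begin{equation}\label{eq:zi}
z_ig=\frac{\jmath_ig+Ug}{n-2j},\qquad z_i\,\jmath_ig=-\frac{U(\jmath_ig+Ug)}{n-2j}.
\end{equation}

Set $\cK_j=\bigoplus_iH_j^i$, $P_jf=((\bA_i/n)^{1/2}\iota_i^*f)_i$ and $Q_jf=((\bA_i/n)^{1/2}\jmath_i^*f)_i$. Then $P_j^*P_j+Q_{j-1}^*Q_{j-1}\preceq\frac1n\sum\bA_i\preceq I$. For $f\in H_j$ with $j\le j_0$, \eqref{eq:zi} gives
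\[
Xf=r_j(Q_j^*+UP_j^*)P_jf-r_{j-1}U(Q_{j-1}^*+UP_{j-1}^*)Q_{j-1}f .
\]
For $j=j_0+1$, the first summand must be replaced by $\sum_iz_i\bA_i\iota_i^*f$. In the expansion of $X^mv$, such a term is later multiplied by at most $m-j_0-2\le j_0$ factors $X$. Since $\iota_i^*f$ is free of $z_i$, it is annihilated by $\ev$, by~\eqref{eq:kill}. Up to these terms, induction gives $X^mv=\sum_jU^{m-j}(T^mv)_j$. Apply $\ev$ and use~\eqref{eq:kill} with $S=\emptyset$.
\end{proof}

Only the conclusion of Lemma~\ref{lem:T} is used below. Two normalizations preserve it, because they do not change $T$.
\begin{enumerate}
\item We may replace $r_1$ by any $r\ge r_1$, after multiplying $P_1$ and $Q_1$ by $\sqrt{r_1/r}$. We write $u=1/r$ for the reciprocal of the new value.
\item We may assume $P_1^*P_1+Q_0^*Q_0=I$. Indeed, let $\Xi=(I-P_1^*P_1-Q_0^*Q_0)^{1/2}$. Add a copy of $H_1$ to each of $\cK_0$ and $\cK_1$. Give $Q_0$ the new component $\sqrt{r/(1+r)}\,\Xi$ and $P_1$ the new component $\sqrt{1/(1+r)}\,\Xi$, and extend $P_0,Q_1$ by zero. The two new contributions to $T$ cancel.
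\end{enumerate}

\subsection{The chain}
Define $w^0=P_0v$, $e^k=Rw^k$ and $w^{k+1}=(P-Q)(P+Q)^*e^k$. Then $\bW v=P_0^*w_0^M$, and $w_j^k=0$ for $j>k$. Let $V_j=(Q_{j-1},P_j):H_j\to\cK_{j-1}\oplus\cK_j$. The operators $S_j=2V_jV_j^*-I$ are symmetric contractions, and $S_1^2=I$. The recursion reads
\begin{equation}\label{eq:chain}
(-b^k_{j-1},a^k_j):=S_j(e^k_{j-1},e^k_j),\qquad w_j^{k+1}=\tfrac12(a_j^k+b_j^k).
\end{equation}
The two lowest levels get their own names:
\[
x_k=w_0^k,\quad p_k=a_0^k,\quad b_k=b_0^k,\qquad e_k=e_1^k,\quad a_k=a_1^k,\quad q_k=b_1^k.
\]
Thus $p_k=S_0x_k$, $(-b_k,a_k)=S_1(x_k,e_k)$, and
\begin{equation}\label{eq:state}
b_k=2x_{k+1}-p_k,\qquad q_k=2ue_{k+1}-a_k,\qquad e_0=q_0=0.
\end{equation}
To prove~\eqref{eq:rr}, it suffices to show
\begin{equation}\label{eq:goal}
|x_M|^2\le|x_0|^2+|x_0-p_0|^2 .
\end{equation}
Indeed, $|\bW v|\le|x_M|$. With $B=P_0^*P_0$, the right side of~\eqref{eq:goal} equals $\aver{v,(B+4B(I-B)^2)v}\le|v|^2$.

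\subsection{The higher levels}
All levels $j\ge2$ enter the argument through one inequality.

\begin{lemma}\label{lem:tail}
Let $L\ge M-1$ be real, $\phi=\pi/(L+2)$, $0<\vartheta\le\phi$ and $\rho\ge1$. If $n\ge2/\sin^2\phi$, then
\[
\sum_{k=1}^{M-2}\rho^{-2k}\,\frac{\sin(L-k)\vartheta}{\sin k\vartheta}\,\big(|e_k|^2-|q_k|^2\big)\ge0 .
\]
\end{lemma}
\begin{proof}
The function $(1-\cos t)/t$ increases on $(0,\pi/2]$, so $r_j\cos j\phi\le1$ for $2\le j\le M/2$. Write $[l]=\sin l\phi$ and define
\[
\tau_j^k=\prod_{i=1}^j\frac{[k+i]}{[k+1-i]},\qquad \Phi_k=\sum_{j=2}^{\min(k,M-k)}\frac{2\tau_j^k}{\cos j\phi}\,|w_j^k|^2 .
\]
Then $\Phi_k\ge0$ and $\Phi_1=0$. Fix $1\le k\le M-2$. Put $J=\min(k+1,M-k)$ and $\omega_j=\prod_{i=1}^{j-1}[k+1+i]/[k+1-i]$. Since $[l-j]+[l+j]=2[l]\cos j\phi$, we have
\begin{equation}\label{eq:amhm}
\omega_j+\omega_{j+1}=2\tau_j^k\cos j\phi,\qquad \frac{4\omega_j\omega_{j+1}}{\omega_j+\omega_{j+1}}=\frac{2\tau_j^{k+1}}{\cos j\phi}\qquad(2\le j\le\min(k,M-k)).
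\end{equation}
These weights are nonnegative because $(M+1)\phi\le\pi$. As each $S_j$ is a contraction,
\[
\sum_{j=2}^J\omega_j\big(|b_{j-1}^k|^2+|a_j^k|^2-|e^k_{j-1}|^2-|e_j^k|^2\big)\le0 .
\]
We collect terms by level. Level $1$ gives $\omega_2(|q_k|^2-|e_k|^2)$. For $2\le j<J$, the Cauchy--Schwarz inequality and~\eqref{eq:amhm} give
\[
\omega_j|a_j^k|^2+\omega_{j+1}|b_j^k|^2\ge\frac{2\tau_j^{k+1}}{\cos j\phi}|w_j^{k+1}|^2,\qquad (\omega_j+\omega_{j+1})|e_j^k|^2\le\frac{2\tau_j^k}{\cos j\phi}|w_j^k|^2 .
\]
If $J\le k$, then level $J$ is absent from $\Phi_{k+1}$, and the second estimate still bounds $\omega_J|e_J^k|^2$. If $J=k+1$, then $e_J^k=b_J^k=0$ and $a_J^k=2w_J^{k+1}$, while $\tau_J^{k+1}=2\omega_J\cos J\phi$. In both cases
\[
\frac{[k+2]}{[k]}\big(|e_k|^2-|q_k|^2\big)\ge\Phi_{k+1}-\Phi_k .
\]
Now $[k+2]=[L-k]$, and $g(l)=\sin l\vartheta/\sin l\phi$ is nondecreasing on $(0,\pi/\phi)$, because $t\cot t$ decreases on $(0,\pi)$. Multiply by the positive nonincreasing sequence $\rho^{-2k}g(L-k)/g(k)$ and sum by parts.
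\end{proof}

\section{Proof on explicit bound}\label{sec:all}
For the rest of the note, fix
\[
\theta=\frac{\pi}{M+3/2},\qquad c=\cos\theta\in(\tfrac34,1),\qquad \beta=\frac c{1+c},\qquad \beta'=\frac{2\beta}{2+\beta}.
\]
Let $\beta_k=\beta$ for $1\le k\le M-2$, let $\beta_{M-1}=\beta'$ and $\beta_0=\beta_M=0$, and put $s_k=1+\frac12(\beta_{k+1}-\beta_k)$. Note that $\frac13<\beta'<\beta<\frac12$.

\subsection{An energy identity}
A \emph{state} is an arbitrary choice of $x_0,\dots,x_M$, $p_0,\dots,p_{M-1}$, $e_1,\dots,e_{M-1}$ and $a_1,\dots,a_{M-1}$. The remaining quantities, including $a_0=2ue_1$, are defined by~\eqref{eq:state}. Put
\begin{align*}
I_k&=|x_k|^2+|e_k|^2-|b_k|^2-|a_k|^2,\qquad D_{kl}=\aver{x_k-p_k,\,x_l+p_l},\\
J_k&=\aver{x_{k-1},b_k}-\aver{x_k,b_{k-1}}-\aver{e_{k-1},a_k}+\aver{e_k,a_{k-1}}.
\end{align*}
For the state of the chain, $I_k=J_k=0$, since $S_1$ is a symmetric involution. Also, $D_{kl}=\aver{x_k,(I-S_0^2)x_l}$ is a symmetric PSD matrix. Define the matrix $\Lambda$, indexed by $0,\dots,M-1$, by
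\[
(\Lambda z)_k=z_k+\tfrac32\beta_k(z_k-z_{k-1})+\tfrac32\beta_{k+1}(z_{k+1}-z_k).
\]
Its symmetric part is diagonal with entries at least $1/4$. With $\zeta_k=x_{k+1}-2p_k+x_{k-1}$ and arbitrary weights $t_k$, let
\begin{align*}
\cQ_0&=\sum_{k=0}^{M-1}(2-3\beta_k-\beta_{k+1})|x_{k+1}-p_k|^2+\sum_{k=1}^{M-1}\beta_k|\zeta_k|^2\ \ge0,\\
\cQ_1^{u,t}&=\sum_{k=0}^{M-1}s_k(|a_k|^2-|e_k|^2)-\sum_{k=1}^{M-1}\beta_k\big(\aver{e_{k-1},a_k}-\aver{e_k,a_{k-1}}\big)+\sum_{k=1}^{M-2}t_k(|q_k|^2-|e_k|^2).
\end{align*}

\begin{lemma}\label{lem:id}
For every state,
\[
2(|x_0|^2-|x_M|^2)=\sum_{k=0}^{M-1}s_kI_k-\sum_{k=1}^{M-1}\beta_kJ_k+\sum_{k,l}\Lambda_{kl}D_{kl}+\sum_{k=1}^{M-2}t_k(|e_k|^2-|q_k|^2)+\cQ_0+\cQ_1^{u,t}.
\]
\end{lemma}
\begin{proof}
The terms in $e,a,q$ cancel by definition. Put $o_k=x_{k+1}-p_k$ and $C_k=\frac12(D_{k-1,k}-D_{k,k-1})=\aver{x_{k-1},p_k}-\aver{x_k,p_{k-1}}$. Expanding gives
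\begin{align*}
|b_k|^2-|x_k|^2&=2(|x_{k+1}|^2-|x_k|^2)+2|o_k|^2+D_{kk},\\
\aver{x_{k-1},b_k}-\aver{x_k,b_{k-1}}&=|x_{k+1}|^2-2|x_k|^2+|x_{k-1}|^2-|x_{k+1}-x_{k-1}|^2-C_k,\\
|x_{k+1}-x_{k-1}|^2&=2|o_k|^2+2|o_{k-1}|^2-|\zeta_k|^2+2(D_{k-1,k-1}-D_{kk})-4C_k .
\end{align*}
Insert the third line into the second, and sum the first two lines with weights $s_k$ and $\beta_k$. Since $2s_k+\beta_k-\beta_{k+1}=2$, the result is $2(|x_M|^2-|x_0|^2)+\cQ_0+\sum\Lambda_{kl}D_{kl}$.
\end{proof}

\subsection{Positivity on the first level}
Let $\eta=\arctan(\beta\sin\theta)$. Since $\beta\sin\theta=c\tan\frac\theta2$, we have $0<\eta<\theta/2$. From now on
\begin{equation}\label{eq:t}
t_k=\frac{\sin((k+2)\theta+\eta)}{\cos\eta\,\sin k\theta}.
\end{equation}
Let $\cQ_1^\circ$ be the form $\cQ_1^{c^2,t}$ in the variables $e_k,a_k$, $1\le k\le M-1$. Its only cross terms are
\begin{equation}\label{eq:cross}
-(4c^2t_k-\beta_{k+1})\aver{a_k,e_{k+1}}\quad\text{and}\quad-\beta_{k+1}\aver{e_k,a_{k+1}},\qquad1\le k\le M-2.
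\end{equation}
We use the classical ground state representation. For a symmetric matrix $\mathsf Q$ and a vector $g$ with positive entries,
\begin{equation}\label{eq:gs}
\sum_{i,j}\mathsf Q_{ij}\aver{f_i,f_j}=\sum_{i<j}(-\mathsf Q_{ij})g_ig_j\Big|\frac{f_i}{g_i}-\frac{f_j}{g_j}\Big|^2+\sum_i\frac{(\mathsf Qg)_i}{g_i}|f_i|^2 .
\end{equation}

\begin{lemma}\label{lem:pos}
Let $\mathsf Q$ be the matrix of $\cQ_1^\circ$. Put $\bar e_k=\sin k\theta$ and $\bar a_k=2c^2\bar e_{k+1}-\bar e_k$. Let $g$ have entries $\bar e_k,\bar a_k$ for $k\le M-2$, and entries $\bar e_{M-1}-\frac15\bar e_{M-2}$ and $\frac\beta2\bar e_{M-2}$ at $e_{M-1}$ and $a_{M-1}$. Then $g>0$, $\mathsf Qg\ge0$ and $4c^2t_k\ge8/7$ for $1\le k\le M-2$. Consequently $\cQ_1^\circ\ge0$.
\end{lemma}
\begin{proof}
With $z=e^{i\theta}$ we have $z^2(1+i\beta\sin\theta)=2c^2z-1+i\beta\sin\theta$. Therefore
\[
t_k\bar e_k=\tilde e_k:=\bar a_k+\tfrac\beta2(\bar e_{k+1}-\bar e_{k-1}).
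\]
Away from the two ends, the entries of $\mathsf Qg$ at $a_k$ and at $e_k$ are $\tilde e_k-t_k\bar e_k=0$ and
\begin{equation}\label{eq:bulk}
-\bar e_k-\tfrac\beta2(\bar a_{k+1}-\bar a_{k-1})-\tilde e_k+2c^2\tilde e_{k-1}=4c^2(c^2-c+\beta\sin^2\theta)\bar e_k=0 .
\end{equation}
Appendix~\ref{app:bd} checks the five entries at the ends and the remaining inequalities. The last assertion follows from~\eqref{eq:cross} and~\eqref{eq:gs}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:all}}
The hypothesis $n\ge2/\sin^2\theta$ says that $r_1\le1/c^2$, so we may normalize $u=c^2$. Put $L=(\pi-\eta)/\theta-2$. Then $L>M-1$, $\phi=\pi/(L+2)>\theta$, and $t_k=\sin((L-k)\theta)/(\cos\eta\sin k\theta)$. Lemma~\ref{lem:tail} gives $\sum t_k(|e_k|^2-|q_k|^2)\ge0$.

Apply Lemma~\ref{lem:id} to the chain. We have $I_k=J_k=0$ and $\sum\Lambda_{kl}D_{kl}\ge0$, and both $\cQ_0$ and $\cQ_1^\circ$ are nonnegative. Hence $|x_M|\le|x_0|$, which implies~\eqref{eq:goal}. The second form of the theorem follows from $\sin^{-2}\theta\le\theta^{-2}+\frac12$ for $\theta\le\pi/4$. \qed

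\section{Proof on exact threshold}\label{sec:exact}
The necessity of $n\ge N_m$ was shown in Section~\ref{sec:mot}. For sufficiency, we correct $\Lambda$ and $t_k$ so that the identity is exactly stationary at De Sa's example, and we show that the correction is harmless.

Put $h=1/M$, and assume throughout that $h$ is small. The constants in $O$, $\lesssim$ and $\asymp$ are absolute. Let $\nu=N_m$, let $\theta_*$ maximize $F_m(\cdot,\nu)$ on $\Theta$, and put $\rho=\frac\nu{\nu-1}\cos\theta_*$. Appendix~\ref{app:asy} shows that $\theta_*$ is interior to $\Theta$ and that
\begin{equation}\label{eq:asy}
\theta_*=\theta+O(h^3),\qquad1<\rho=1+O(h^3).
\end{equation}
As $n\ge\nu$, we may normalize $u=1-2/\nu=c^2+O(h^3)$.

\subsection{Scalar trajectories}
Let $O_\psi$ be the rotation of $\mathbb R^2$ by the angle $\psi$. For a scalar state, write $\by_k=(x_k,e_k)$. We call the state a \emph{trajectory of angle} $\psi\in[0,\pi]$ if
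\[
(b_k,a_k)=O_\psi\by_k,\qquad0\le k\le M-1 .
\]
On a trajectory, $I_k=J_k=0$.

By Jordan's lemma (see~\cite{Halmos}), two orthogonal involutions of a Euclidean space split it into common orthogonal invariant subspaces of dimension at most two. Apply this to $S_1$ and $\diag(-I,I)$ on $\cK_0\oplus\cK_1$, and add a zero coordinate to each one-dimensional piece. The state of the chain becomes an orthogonal direct sum of trajectories.

Let $\xi^\psi$ be the trajectory with $x_0=1$, $p_k=x_k$ and $q_k=e_k$. It is given by $(x_k,ue_k)=\mathsf T_\psi^k(1,0)$, where $\mathsf T_\psi=\frac12(I+O_\psi)\diag(1,1/u)$. Use the parameter $\vartheta$ defined by $\cos\frac\psi2=\frac{\sqrt{\nu(\nu-2)}}{\nu-1}\cos\vartheta$. From the trace and the determinant, the eigenvalues of $\mathsf T_\psi$ are $\frac{\nu\cos\vartheta}{\nu-1}e^{\pm i\vartheta}$. Solving the recursion gives $x_M=-F_m(\vartheta,\nu)$.

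Denote the angle and the trajectory at $\vartheta=\theta_*$ by $\psi_*$ and $\xi^*$. Then $\psi_*=2\theta+O(h^3)$, $x_M^*=-1$, and $x_M$ is stationary in $\psi$ at $\psi_*$. By~\eqref{eq:N} and~\eqref{eq:asy}, for $0\le k\le M$,
\begin{equation}\label{eq:star}
\begin{aligned}
x_k^*&=\rho^k\Big(\cos k\theta_*-\frac{\cot\theta_*}{\nu-1}\sin k\theta_*\Big)=\cos(k+\tfrac12)\theta+O(h^2),\\
e_k^*&=\frac{\rho^{k-1}\sin\psi_*}{2u\sin\theta_*}\sin k\theta_*=\sin k\theta+O(h^2).
\end{aligned}
\end{equation}

\subsection{Exact multipliers}
Define
\[
t_k^*=\frac{e^*_{M-1-k}}{e_k^*},\qquad \ell_k=-x^*_{M-1-k}-(\Lambda x^*)_k,\qquad \chi(z)=\frac{z_0-z_{M-1}}{x_0^*-x_{M-1}^*},
\]
and $\Lambda^*z=\Lambda z+\chi(z)\ell$. By~\eqref{eq:star}, both $-x^*_{M-1-k}$ and $(\Lambda x^*)_k$ equal $\cos(k+2)\theta+O(h^2)$. So $\ell_k=O(h^2)$, and $\Lambda^*$ still has a positive definite symmetric part. By~\eqref{eq:N} and~\eqref{eq:asy}, we have $\nu\ge2/\sin^2(\pi/m)$ and $\theta_*\le\pi/m$, so Lemma~\ref{lem:tail} applies with $L=M-1$. Hence, for the chain,
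\begin{equation}\label{eq:signs}
\sum\Lambda^*_{kl}D_{kl}\ge0,\qquad\sum t_k^*(|e_k|^2-|q_k|^2)\ge0 .
\end{equation}
On scalar states, consider the quadratic form
\begin{equation}\label{eq:Q}
\cQ=2(x_0^2-x_M^2)+2(x_0-p_0)^2-\sum\Lambda^*_{kl}D_{kl}-\sum t_k^*(e_k^2-q_k^2)-\sum s_kI_k+\sum\beta_kJ_k .
\end{equation}
\emph{It suffices to prove that $\cQ\ge0$ on every trajectory.} Summing over the direct sum and using~\eqref{eq:signs} then gives~\eqref{eq:goal}.

We write $\cQ(\cdot,\cdot)$ for the associated symmetric bilinear form. For a state $\delta$, let $\|\delta\|_\infty$ be the largest of its entries $|x_k|,|e_k|$ with $k\le M-1$.

\begin{lemma}\label{lem:stat}
We have $\cQ(\xi^*)=0$. If $\xi=\kappa\xi^*+\delta$ is a trajectory of angle $\psi_*+\Delta$, then
\[
|\cQ(\xi^*,\xi)|\lesssim h|\Delta|\big(|\kappa\Delta|+\|\delta\|_\infty\big).
\]
\end{lemma}
\begin{proof}
From~\eqref{eq:Q}, $\cQ(\xi^\psi)=2(1-x_M^2)$. This vanishes at $\psi_*$, and so does its derivative.

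For any state $\xi$, put $d_k=(b_k,a_k)-O_{\psi_*}\by_k$, and let $\Gamma=\diag(1,-1)$. Then
\[
(x_{k+1},ue_{k+1})=\mathsf T_{\psi_*}(x_k,ue_k)+\tfrac12\big(d_k+(p_k-x_k,\,q_k-e_k)\big),
\]
where only the first component is needed for $k=M-1$. The matrix $\diag(1,-1/u)\mathsf T_{\psi_*}$ is symmetric, so $(\mathsf T_{\psi_*}^\top)^j(1,0)=\Gamma\by_j^*$. Iterating, we get
\[
2(x_0+x_M)=\sum_{k=0}^{M-1}\aver{\Gamma\by^*_{M-1-k},\ d_k+(p_k-x_k,\,q_k-e_k)} .
\]
Polarize~\eqref{eq:Q} at $\xi^*$. Since $(\Lambda^*x^*)_k=-x^*_{M-1-k}$ and $t_k^*e_k^*=e^*_{M-1-k}$, the terms in $p_k-x_k$ and $q_k-e_k$ cancel. This leaves $\cQ(\xi^*,\xi)=\sum_k\aver{\mu_k,d_k}$, where
\[
\mu_k=\Gamma\by^*_{M-1-k}+s_k(b_k^*,a_k^*)+\tfrac12\Gamma(\beta_k\by^*_{k-1}-\beta_{k+1}\by^*_{k+1}).
\]
Up to $O(h^2)$, \eqref{eq:star} gives
\[
\Gamma\by^*_{M-1-k}=-(\cos(k+2)\theta,\ \sin(k+\tfrac52)\theta),\qquad(b_k^*,a_k^*)=(\cos(k+\tfrac52)\theta,\ \sin(k+2)\theta).
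\]
As $\beta=\frac12+O(h^2)$, it follows that $\mu_k=O(h^2)$ for $1\le k\le M-3$. For the other three indices, the definition of $s_k$ gives $\mu_k=O(h)$. Thus $\sum|\mu_k|\lesssim h$.

Differentiating $\cQ(\xi^\psi)$ at $\psi_*$ gives $\sum\aver{\mu_k,O'_{\psi_*}\by_k^*}=0$, where $O'_\psi=dO_\psi/d\psi$. For the trajectory $\xi$ we have $d_k=(O_{\psi_*+\Delta}-O_{\psi_*})\by_k$, and Taylor's formula finishes the proof.
\end{proof}

\subsection{Perturbative estimate}
Let $E=\cQ_0+\cQ_1^\circ$, which is nonnegative on all states. Write $\|\cdot\|$ for the $\ell^2$ norm of a sequence, over those $0\le k\le M-1$ for which it is defined. Put
\[
Y^2=\|a-e\|^2+\sum_{k=0}^{M-2}(e_{k+1}-e_k)^2+e_{M-1}^2,\qquad Z^2=Y^2+\|p-x\|^2+\sum_{k=0}^{M-1}(x_{k+1}-x_k)^2 .
\]
Then $\|e\|\lesssim Y/h$ and $\max|e_k|\lesssim h^{-1/2}Y$.

Define the \emph{mirror} $\xi^\sharp$ of a state $\xi$ by multiplying $x_k,a_k$ by $(-1)^k$ and $p_k,e_k$ by $(-1)^{k+1}$. This preserves $\cQ_0$ and every $\cQ_1^{u,t}$. It turns a trajectory of angle $\psi$ into one of angle $\pi-\psi$.

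\begin{lemma}\label{lem:err}
For every state $\xi$,
\[
|\cQ-E-2(x_0-p_0)^2|\lesssim h^{1/2}\big(\min\{Z(\xi),Z(\xi^\sharp)\}^2+(x_0-p_0)^2\big).
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:id}, the quantity to be bounded is
\[
(\cQ_1^{u,t}-\cQ_1^\circ)+\sum(t_k^*-t_k)(q_k-e_k)(q_k+e_k)-\chi(x+p)\sum\ell_k(x_k-p_k).
\]
We have $t_k=O(1)$, so the first term is $O(h^3)(\|e\|^2+\|a\|^2)=O(hY^2)$.

Next, $\eta=\theta/2+O(h^3)$. Comparing~\eqref{eq:t} with~\eqref{eq:star} gives $|t_k^*-t_k|\lesssim h/\min(k,M-k)$, so $\|t^*-t\|\lesssim h$. Also $\|q-e\|\lesssim Y$ and $\max|q_k+e_k|\lesssim h^{-1/2}Y$. Hence the second term is $O(h^{1/2}Y^2)$. These two terms are mirror invariant.

In the third term, $|\chi(x+p)|\lesssim h^{-1/2}Z(\xi)$ and $\|\ell\|\,\|x-p\|\lesssim h^{3/2}Z(\xi)$. Alternatively, $|\chi(x+p)|\lesssim Z(\xi^\sharp)$, $\sum|\ell_k|\lesssim h$, and $\max|x_k-p_k|\lesssim|x_0-p_0|+h^{-1/2}Z(\xi^\sharp)$.
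\end{proof}

We next show that $E$ controls these norms. Fix $\psi\in[0,\pi/2]$. For any state, let $d_k=(b_k,a_k)-O_\psi\by_k$. For $1\le k\le M-2$, define
\begin{gather}
A_k=2a_k+3e_{k+1}-e_{k-1},\qquad B_k=2e_k+3a_{k+1}-a_{k-1},\notag\\
\epsilon_k=\zeta_k\sin\psi-A_k\cos\psi+B_k=\zeta_k\sin\psi+(1-\cos\psi)A_k-(A_k-B_k).\label{eq:eps}
\end{gather}
On a trajectory of angle $\psi$, we have $x_k\sin\psi=a_k-e_k\cos\psi$ and $b_k\sin\psi=a_k\cos\psi-e_k$. Since $\zeta_k=2b_k-3x_{k+1}+x_{k-1}$, this gives $\epsilon=0$.

Note that $A_k-B_k$ is the combination $2f_k-3f_{k+1}+f_{k-1}$ of $f=a-e$. Summation by parts gives, for any $\varphi$ supported in $\{1,\dots,M-2\}$,
\begin{equation}\label{eq:parts}
\Big|\sum(A_k-B_k)\varphi_k\Big|\lesssim Y\Big(\sum(\varphi_{k+1}-\varphi_k)^2\Big)^{1/2}.
\end{equation}

\begin{lemma}\label{lem:coer}
Let $K=\lfloor M/2\rfloor$ and $0\le\psi\le\pi/2$. For every state:
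\begin{enumerate}
\item[(a)] $Y^2\lesssim E+he_K^2+\|\epsilon\|^2$;
\item[(b)] $Z+\psi\|x\|\lesssim\sqrt E+Y+\psi\|e\|+\|d\|$;
\item[(c)] if $\epsilon=0$, then $\psi\|e\|\lesssim\sqrt E+Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
Observe first that $\|\zeta\|+|x_1-p_0|\lesssim\sqrt E$.

(a) The cross terms~\eqref{eq:cross} link the variables into two paths, $e_1,a_2,e_3,\dots$ and $a_1,e_2,a_3,\dots$. Let $f_1,\dots,f_{M-1}$ be one of them, and put $f_0=f_M=0$. Along this path, the vector of Lemma~\ref{lem:pos} satisfies $g_k\asymp h\min(k,M-k)$ and $|g_{k+1}-g_k|\lesssim h$. Put $v_k=f_k/g_k$. By~\eqref{eq:gs},
\[
h^2\sum_{k=1}^{M-2}\min(k,M-k)^2(v_{k+1}-v_k)^2\lesssim E .
\]
Choose $K'\in\{K,K+1\}$ so that $f_{K'}$ is the variable $e_{K'}$. Hardy's inequality in the form $\sum_k(\sum_{l\ge k}y_l)^2\le4\sum l^2y_l^2$ \cite{HLP}, applied on each side of $K'$, gives $h^2\sum(v_k-v_{K'})^2\lesssim E$. Hence $\sum_{k=0}^{M-1}(f_{k+1}-f_k)^2\lesssim E+he_{K'}^2$. Writing $\cY^2$ for the total of these sums over both paths, we obtain
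\[
\cY^2\lesssim E+h(e_K^2+e_{K+1}^2).
\]

Up to errors of $\ell^2$ norm $O(\cY)$, we have $e_{k\pm1}=a_k$ and $a_{k\pm1}=e_k$. So $A=4a$ and $B=4e$ up to such errors, and the entries with $k=0$ or $k=M-1$ are themselves $O(\cY)$. Thus~\eqref{eq:eps} gives $\|e-a\cos\psi\|\lesssim\cY+\sqrt E+\|\epsilon\|$. Shifting the index by one gives the same bound for $\|a-e\cos\psi\|$. Subtracting, we get it for $(1+\cos\psi)\|a-e\|$, and hence for $Y$. Finally, use $e_{K+1}^2\lesssim e_K^2+Y^2$ and absorb the term $hY^2$.

(b) The second component of $d_k$ gives $\psi\|x\|\lesssim Y+\psi\|e\|+\|d\|$. The first gives $\|b-x\|\lesssim\psi\|x\|+\psi\|e\|+\|d\|$. Moreover,
\[
3(x_{k+1}-x_k)+(x_k-x_{k-1})=2(b_k-x_k)-\zeta_k,\qquad x_1-x_0=(b_0-x_0)-(x_1-p_0).
\]
So the differences of $x$ have norm $O(\|b-x\|+\sqrt E)$. The same bound holds for $p_k-x_k=2(x_{k+1}-x_k)-(b_k-x_k)$.

(c) Multiply~\eqref{eq:eps} by $e_k$ and sum. Since $\sum A_ke_k=4\|e\|^2+O(Y\|e\|)$, \eqref{eq:parts} gives $\psi^2\|e\|^2\lesssim Y^2+\psi\|e\|(Y+\sqrt E)$.
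\end{proof}

\subsection{Proof of Theorem~\ref{thm:exact}}
Let $\xi$ be a trajectory, and let $\Pi=(x_0-p_0)^2$ be computed from $\xi$. We must show $\cQ(\xi)\ge0$. Choose $\xi'\in\{\xi,\xi^\sharp\}$ with angle $\psi\le\pi/2$, and let $e$ refer to $\xi'$. We have $E(\xi')=E(\xi)$. By Lemma~\ref{lem:coer},
\begin{equation}\label{eq:traj}
Z(\xi')^2+\psi^2\|e\|^2\lesssim E(\xi)+he_K^2 .
\end{equation}
If $E(\xi)+\Pi\ge h^{5/4}e_K^2$, then the error in Lemma~\ref{lem:err} is $O(h^{1/4})(E(\xi)+\Pi)$, and $\cQ(\xi)\ge0$. Assume from now on that
\begin{equation}\label{eq:small}
E(\xi)+\Pi<h^{5/4}e_K^2 .
\end{equation}
Then $Z(\xi')\lesssim h^{1/2}|e_K|$ by~\eqref{eq:traj}. So $|e_k|\ge|e_K|/2$ for a fixed proportion of the indices, and $\|e\|\gtrsim h^{-1/2}|e_K|$. Using~\eqref{eq:traj} again, we find $\psi\lesssim h$.

Put
\[
\kappa=e_K/e_K^*,\qquad\delta=\xi'-\kappa\xi^*,\qquad\Delta=\psi-\psi_* .
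\]
Since $\cQ(\xi^*)=0$ and $Z(\xi^*)^2\lesssim h$, Lemma~\ref{lem:err} gives $E(\xi^*)\lesssim h^{3/2}$. With~\eqref{eq:small}, this shows that $\mathcal E:=\sqrt{E(\delta)}\lesssim h^{5/8}|\kappa|$.

We apply Lemma~\ref{lem:coer} to $\delta$ with the angle $\psi$. The entry $e_K$ of $\delta$ is zero. Its defects are $d_k=\kappa(O_\psi-O_{\psi_*})\by_k^*$ and
\[
\epsilon_k=\kappa(\cos\psi-\cos\psi_*)A_k^*-\kappa(\sin\psi-\sin\psi_*)\zeta_k^* .
\]
Here $|\cos\psi-\cos\psi_*|\asymp h|\Delta|$, $A_k^*=4\sin k\theta+O(h)$ and $\zeta_k^*=O(h^2)$. Therefore
\[
\|d\|\lesssim h^{-1/2}|\kappa\Delta|,\qquad\|\epsilon\|\lesssim h^{1/2}|\kappa\Delta|,\qquad\Big|\sum\epsilon_ke_k^*\Big|\gtrsim|\kappa\Delta| .
\]
On the other hand, \eqref{eq:eps}, \eqref{eq:parts}, $\psi\lesssim h$ and $\|A\|\lesssim Y(\delta)/h$ give $|\sum\epsilon_ke_k^*|\lesssim h^{1/2}(\mathcal E+Y(\delta))$. By (a), $Y(\delta)\lesssim\mathcal E+h^{1/2}|\kappa\Delta|$. Combining these bounds, we obtain
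\[
|\kappa\Delta|\lesssim h^{1/2}\mathcal E,\qquad Y(\delta)\lesssim\mathcal E .
\]
In particular $|\Delta|\lesssim h^{9/8}$, so $\psi\asymp h$. Now (b) shows that the sequences of $\delta$ satisfy $Z(\delta)+h\|x\|\lesssim\mathcal E$. Since $\max|x_k|\lesssim h^{1/2}\|x\|+h^{-1/2}Z$, it follows that
\[
\|\delta\|_\infty\lesssim h^{-1/2}\mathcal E\lesssim h^{1/8}|\kappa| .
\]

The entries $x_0$ and $p_0$ of $\xi'$ are therefore both $\kappa(1+O(h^{1/8}))$. If $\xi'=\xi^\sharp$, then $\Pi\ge\kappa^2$, which contradicts~\eqref{eq:small}. Hence $\xi=\kappa\xi^*+\delta$. Lemmas~\ref{lem:stat} and~\ref{lem:err} now give
\[
\cQ(\xi)=\cQ(\delta)+2\kappa\,\cQ(\xi^*,\xi)\ge\mathcal E^2-O(h^{1/2})\mathcal E^2-O(h)\big(\kappa^2\Delta^2+|\kappa\Delta|\,\|\delta\|_\infty\big)\ge(1-O(h^{1/2}))\mathcal E^2\ge0 .
\]
This proves Theorem~\ref{thm:exact}. \qed

\section{Concluding remarks}\label{sec:con}
The threshold for~\eqref{eq:rr} is asymptotic to $2m^2/\pi^2$, and for large $m$ it is exactly $\lceil N_m\rceil$. The mechanism is visible in the chain. Level $j$ gains a factor $n/(n-2j)$ at each step, but moving to it and back dissipates energy. Near the threshold, the extremal motion stays in the two lowest levels, as De Sa's example does.

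We have not proved Theorem~\ref{thm:exact} for every $m\ge4$. For $m<m_0$, the integers $n\ge m$ between $N_m$ and the bound of Theorem~\ref{thm:all} are not decided here. This interval has length $\frac{3m}{2\pi^2}+O(1)$. For $m=4$ only $n=4$ remains, and Lai and Lim verified it numerically~\cite{LL}.

We conjecture that one can take $m_0=4$. As evidence, $(n)_m\max_\Theta F_m(\cdot,n)$ equals $22.4746$, $80.2349$ and $144.6488$, to four decimals, at $(m,n)=(4,4)$, $(4,5)$ and $(5,5)$. These are the optimal values for the lower bound reported in~\cite[Table~1]{LL}.

\appendix
\section{Proof of the formula for De Sa's matrices}\label{app:eig}
We follow~\cite{DS,Zhong}. After $k$ factors with distinct indices, the image of $\bu$ is $\lambda_k\bu$ plus a combination of the vectors $\bz_i$ already used. Let $\varsigma_k$ be the sum of the coefficients in that combination. A factor with a new index gives
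\[
\lambda_{k+1}=\lambda_k-\frac{\gamma\varsigma_k}{n-1},\qquad\varsigma_{k+1}=\frac{n\alpha}{n-1}\varsigma_k+\gamma\lambda_{k+1}.
\]
This linear map has trace $2\alpha$ and determinant $n\alpha/(n-1)$, so its eigenvalues are $\frac{n\cos\vartheta}{n-1}e^{\pm i\vartheta}$. Since $\lambda_1=1$ and $\lambda_2=\frac{n-2}{n-1}\alpha$, we get $\lambda_m=-F_m(\vartheta,n)$.

\section{Proof of~\eqref{eq:N} and~\eqref{eq:asy}}\label{app:asy}
Let $\nu=N_m$ and $h=1/M$. Write $M\vartheta=\pi-y$ with $0\le y\le\pi/2$, and put $g=\cot\vartheta/(\nu-1)$. Then
\[
\log F_m=M\log\frac{\nu\cos\vartheta}{\nu-1}+\log(\cos y+g\sin y).
\]
Taking $y=0$ shows that $\nu\ge1/(1-\cos\pi h)$. Hence $g$, $dg/dy$ and $M\log\frac\nu{\nu-1}$ are $O(h)$. At a maximizer we have $F_m=1$, which forces $y=O(h^{1/2})$. The derivative of $\log F_m$ in $y$ is
\[
\tan\vartheta+\frac{g\cos y-(1+O(h))\sin y}{\cos y+g\sin y}.
\]
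It is positive at $y=0$, so the maximizer is interior, and there $y=\pi h+g+O(h^2)$. The equation $F_m=1$ becomes
\[
\frac M\nu-\frac{(\pi-y)^2}{2M}-\frac{y^2}2+gy=O(h^3).
\]
To first order, $M/\nu=\frac12\pi^2h+O(h^2)$. So $g=\frac12\pi h+O(h^2)$ and $y=\frac32\pi h+O(h^2)$, which gives $\theta_*=\theta+O(h^3)$. Substituting back,
\[
\frac M\nu=\frac{\pi^2h}2\Big(1-\frac94h+O(h^2)\Big),\qquad M\log\rho=\frac{y^2}2-gy+O(h^3)=\frac38\pi^2h^2+O(h^3).
\]
These imply~\eqref{eq:N} and~\eqref{eq:asy}.

\section{Boundary terms in Lemma~\ref{lem:pos}}\label{app:bd}
We measure all entries in units of $\sin(\theta/2)$. Then
\begin{gather*}
\sigma:=\bar e_{M-1}=4c^2+2c-1,\qquad\tau:=\bar e_{M-2}=8c^3+4c^2-4c-1,\qquad t_{M-2}\tau=1+3c-2c^2\ge2,\\
\bar a_{M-1}=(2c-1)(2c^2-1),\qquad\bar a_{M-2}=8c^4-4c^3-6c^2+4c+1 .
\end{gather*}
For $\frac34<c<1$,
\begin{equation}\label{eq:two}
7c^2-\tau=(1-c)(8c^2+5c+1)>0,\qquad8c^2-\bar a_{M-2}-\sigma=c(1-c)(8c^2+4c-6)>0 .
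\end{equation}
The sequence $\bar a_k$ is a sinusoid of frequency $\theta$. It is positive at $k=0$ and at $k=M-1$, and $(M-1)\theta<\pi$, so it is positive in between. Also $\sigma>4c^2>\tau/5$. Thus $g>0$. By~\eqref{eq:t}, $t_k$ is decreasing, so $4c^2t_k\ge8c^2/\tau\ge8/7$.

It remains to check five entries of $\mathsf Qg$. We use $s_0=1+\frac\beta2$, $s_{M-2}=1-\frac{\beta-\beta'}2$, $s_{M-1}=\frac2{2+\beta}$, $\beta'\le\frac25$ and $\beta-\beta'=\frac{\beta\beta'}2\le\frac1{10}$. When $M=3$, the first and third contributions below occur at the same variable and are added.

\begin{itemize}
\item At $e_1$, the terms containing $a_0=2c^2e_1$ contribute $(4c^4s_0+2c^2\beta)\bar e_1$. In~\eqref{eq:bulk} their place is taken by $\frac\beta2\bar a_0+2c^2\tilde e_0=(4c^4+3c^2\beta)\bar e_1$. The difference is $c^2\beta(2c^2-1)\bar e_1>0$.
\item At $a_{M-1}$, the entry is $s_{M-1}\frac\beta2\tau-\frac{\beta'}2\tau=0$.
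\item At $e_{M-2}$, the difference from~\eqref{eq:bulk} is $\frac{\beta-\beta'}2\tau-\frac{\beta\beta'}4\tau+\frac\beta2\bar a_{M-1}=\frac\beta2\bar a_{M-1}>0$.
\item At $a_{M-2}$, the entry is
\[
\Big(2c^2t_{M-2}-\frac{\beta'}2\Big)\frac\tau5-\frac{\beta-\beta'}2(\bar a_{M-2}+\sigma)\ge c^2\Big(\frac45-\frac7{25}-\frac25\Big)>0,
\]
by~\eqref{eq:two}.
\item At $e_{M-1}$, the entry is
\[
-s_{M-1}\Big(\sigma-\frac\tau5\Big)+\frac{\beta'}2\bar a_{M-2}+2c^2t_{M-2}\tau\Big(1-\frac25c^2\Big).
\]
Here $s_{M-1}=\frac{2+2c}{2+3c}$ and $\frac{\beta'}2=\frac c{2+3c}$. Multiplying by $5(2+3c)$ and writing $y=1-c<\frac14$, we obtain
\begin{multline*}
24c^7-20c^6-56c^5+38c^4+44c^3-20c^2-15c+8\\
=(3+3y-16y^2-76y^3)+y^4(298-328y)+y^6(148-24y)>0 .
\end{multline*}
\end{itemize}

\end{document}
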